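\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{assum}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[One-bit event-triggered control without listening]{Asynchronous
one-bit event-triggered control without listening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We implement a nonlinear state feedback with sensors that each measure one
state coordinate, send one bit at a time, and never receive anything. If the
feedback is input-to-state stabilizing with respect to measurement errors and
disturbances, the implemented loop is globally input-to-state stable, with no
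residual set and no prior bound on the initial state or the disturbance. If,
in addition, the asymptotic speed of the plant is at most linear in small
measurement errors, inter-transmission times are bounded away from zero. This
strengthens a theorem of Mazo and Cao, which needs a downlink, a stronger
growth condition and an undisturbed plant. We also prove that linear growth
cannot be replaced by any weaker growth bound, and that our average bit rate
is optimal in the worst case up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A wireless sensor spends energy both when it transmits and when it listens.
With this in mind, Mazo and Cao~\cite{MC} proposed an event-triggered
implementation in which each sensor sends a single bit when its own error
reaches a threshold. Their main result~\cite[Theorem~2]{MC} gives asymptotic
stability for locally Lipschitz loops that are input-to-state stable (ISS)
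with respect to measurement errors and satisfy a growth condition, which forces
the ISS gain to be linearly bounded near zero. Inter-transmission times are
then bounded from below. However, the sensors must listen periodically,
because the controller tells them when to shrink their thresholds. The initial
threshold must be matched to the initial state. Under disturbances, only
practical stability with a known disturbance bound is discussed.

Later work lifts some of these restrictions at the price of others.
Tallapragada and Chopra~\cite{TC} dispense with the downlink. They transmit
real numbers, assume Lipschitz gains, and obtain semiglobal stability for
nonlinear plants. Real-valued messages are also used in the decentralized
$\mathcal{L}_p$ designs of~\cite{DBH} and with the autonomously decaying
thresholds of~\cite{LJ}. With finitely many bits and unknown disturbances, ISS
is known for a single encoder~\cite{LN,KN,SL}; see~\cite{ZY} for the most
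recent linear result. For distributed asynchronous sensors, the closest work we
know is that of Abdelrahim, Dolk and Heemels~\cite{ADH}. It treats linear
plants and gives ISS of an adjustable neighborhood of the origin.

Theorem~\ref{thm:main} below removes all three restrictions of~\cite{MC}
together. One design, with one-bit messages and no downlink, makes the origin
of the nonlinear loop globally ISS. We are not aware of such a result even for
linear plants. Stability and the absence of Zeno behavior need no growth
condition. A minimum inter-transmission time needs only a linear bound on the
asymptotic \emph{speed} of the plant, which is strictly weaker than the
condition of~\cite{MC}. One would like to drop this last condition too.
Theorem~\ref{thm:converse} shows that this is impossible for any
sample-and-hold scheme, even a centralized one with exact measurements.

Several ingredients are borrowed. Zooming quantizers come from~\cite{BL}, the
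repeated alternation of zooming in and out from~\cite{LN}, and incremental
coding from adaptive delta modulation~\cite{Jayant} and~\cite{MC}. A gain
condition on a derivative, in place of the state, was used for centralized
triggering in~\cite{ZCHD}. The difficulty specific to our setting is that the
sensors do not share a zoom level. A sensor that has long been quiet may use a
resolution far too fine for the current motion. While it recovers, its error
excites the plant, and this can overload other sensors in turn. We control
these cascades with a two-sided search for the right resolution and a counting
argument.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problem} states
the problem. The implementation and its analysis occupy
Section~\ref{sec:main}, and the converse results Section~\ref{sec:limits}. Two
examples and a discussion close the paper.

\section{Preliminaries}\label{sec:prelim}

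We write $\N=\{0,1,\dots\}$, $|\cdot|$ for the maximum norm, $|\cdot|_2$ for
the Euclidean norm and $\|\cdot\|$ for the essential supremum of a signal.
Inputs are measurable and essentially bounded. Bounds on them, including upper
limits, are meant almost everywhere. The classes $\Kinf$ and $\KL$ are the
usual ones~\cite{Sontag}.

\begin{defn}[ISS and UGAS]
A system with state $\xi$ and input $\delta$ is ISS if there are $\beta\in\KL$
and $\gamma\in\Kinf$ such that all solutions satisfy
$|\xi(t)|\le\beta(|\xi(0)|,t)+\gamma(\|\delta\|)$ for all $t\ge0$. For
$\delta=0$ this estimate is uniform global asymptotic stability (UGAS).
\end{defn}

For an implemented loop, $\xi$ is the plant state and time is counted from the
initialization of the protocol. We use two standard majorization facts.
\begin{itemize}
\item[(F1)] A nondecreasing function $]0,\infty[\,\to[0,\infty[$ that tends to
zero at zero is bounded above by a $\Kinf$ function.
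\item[(F2)] Let $B(r,t)\in[0,\infty[$ be nondecreasing in $r$ and
nonincreasing in $t$. If $B(r,0)\to0$ as $r\to0$, and $B(r,t)\to0$ as
$t\to\infty$ for each $r$, then $B$ is bounded above by a $\KL$ function.
\end{itemize}

\section{Asynchronous control without a downlink}\label{sec:problem}

Consider a plant with an unknown disturbance $\delta$ and a controller
\begin{equation}\label{eq:plant}
\dot\xi=f(\xi,\upsilon,\delta),\qquad \upsilon=k(\hat\xi),\qquad \xi(t)\in\R^n.
\end{equation}
Sensor $i$ observes $\xi_i$ and nothing else. The estimate $\hat\xi_i$ is held
constant between messages of that sensor. With $\eps=\hat\xi-\xi$ and
$g(x,e,d)=f(x,k(x+e),d)$, the loop reads
\begin{equation}\label{eq:loop}
\dot\xi=g(\xi,\eps,\delta).
\end{equation}

\begin{prob}
Find rules by which the sensors send single bits, and the controller updates
$\hat\xi$, so that~\eqref{eq:plant} is ISS with respect to $\delta$ and the
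transmissions of each sensor are separated by a positive minimum time.
\end{prob}

When $f$ does not depend on $\delta$, our first two assumptions are those
of~\cite{MC}.

\begin{assum}\label{as:iss}
There are $\beta\in\KL$ and $\gamma\in\Kinf$ such that, for all inputs $\eps$
and $\delta$, the solutions of~\eqref{eq:loop} satisfy
$|\xi(t)|\le\beta(|\xi(0)|,t)+\gamma(\|\eps\|)+\gamma(\|\delta\|)$.
\end{assum}

\begin{assum}\label{as:lip}
The maps $f$ and $k$ are Lipschitz on compact sets.
\end{assum}

These imply $g(0,0,0)=0$. Define the \emph{speed gain}
\[
\nu(s)=\sup_{r>0}\,\lim_{T\to\infty}\,\sup |g(\xi(t),e,0)|.
\]
The inner supremum is over $t\ge T$, $|e|\le s$, and all solutions
of~\eqref{eq:loop} with $|\xi(0)|\le r$, $\|\eps\|\le s$ and $\delta=0$. By
Assumptions~\ref{as:iss} and~\ref{as:lip}, $\nu$ is finite, and for some $L$
\begin{equation}\label{eq:nugamma}
\nu(s)\le L(\gamma(s)+s),\qquad 0<s\le1.
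\end{equation}

\begin{assum}\label{as:speed}
There are $c,s_0>0$ such that $\nu(s)<cs$ for $0<s\le s_0$.
\end{assum}

\begin{rem}\label{rem:compare}
In~\cite{MC} one has a function $V$ with
$\underline\alpha(|x|_2)\le V(x)\le\overline\alpha(|x|_2)$ and
$\dot V\le-\alpha_v(V)+\alpha_e(|e|_2)$. Put
$\gamma_V=\underline\alpha^{-1}\circ\alpha_v^{-1}\circ\alpha_e$. The growth
condition there requires
$\underline\alpha^{-1}\circ\overline\alpha(\gamma_V(s)+2s)/s$ to have a finite
limit at zero, so $\gamma_V(s)=O(s)$. Since $\gamma_V$ bounds the state
asymptotically, uniformly over bounded sets of initial states, that condition
implies Assumption~\ref{as:speed}. Section~\ref{ssec:ex1} shows that the
converse fails.
\end{rem}

Fix $\eta_0>0$, put $\eta_\ell=2^{-\ell}\eta_0$ for $\ell\in\N$, and choose
positive numbers $\tau_0\ge\tau_1\ge\cdots$ with
\begin{equation}\label{eq:tau}
2\tau_\ell\,\nu(4\eta_\ell)<\eta_\ell .
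\end{equation}
This is always possible. Under Assumption~\ref{as:speed} we take
\begin{equation}\label{eq:const}
4\eta_0\le s_0,\qquad \tau_\ell=\frac1{8c}\quad\text{for all }\ell.
\end{equation}

\begin{lem}[Nested sets]\label{lem:sets}
Under Assumptions~\ref{as:iss} and~\ref{as:lip} there are numbers $d_\ell>0$
decreasing strictly to zero, a nondecreasing sequence $T_\ell>0$, a function
$T_*$, and bounded sets $\Omega_0\supset\Omega_1\supset\cdots$ with
$\sup_{x\in\Omega_\ell}|x|\to0$, having the following properties. Call inputs
\emph{$\ell$-small} if $|\eps|\le4\eta_\ell$ and $|\delta|\le d_\ell$.
\begin{itemize}
\item[(a)] Under $\ell$-small inputs, a solution of~\eqref{eq:loop} starting
in $\Omega_\ell$ stays there and satisfies
$|\dot\xi|\le\eta_\ell/(2\tau_\ell)$.
\item[(b)] Under $(\ell+1)$-small inputs, a solution starting in $\Omega_\ell$
is in $\Omega_{\ell+1}$ at time $T_\ell$.
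\item[(c)] Under $0$-small inputs, a solution with $|\xi(0)|\le r$ is in
$\Omega_0$ at time $T_*(r)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R=1+\gamma(4\eta_0)+\gamma(1)$ and $R'=R+\beta(R,0)$. Pick $v_\ell$ with
$\nu(4\eta_\ell)<v_\ell<\eta_\ell/(2\tau_\ell)$. By the definition of $\nu$
there are times $S_\ell$, increasing to infinity, such that
$|g(\xi(S_\ell),e,0)|\le v_\ell$ whenever $|\xi(0)|\le R'$, $\delta=0$ and
$\|\eps\|,|e|\le4\eta_\ell$. Compare solutions with and without disturbance,
for the same $\eps$, on $[0,S_\ell]$. By Gronwall's inequality, every
sufficiently small $d_\ell\in\,]0,1]$ gives
\begin{equation}\label{eq:speedS}
|g(\xi(S_\ell),e,d)|\le\frac{\eta_\ell}{2\tau_\ell}
\qquad(|e|\le4\eta_\ell,\ |d|\le d_\ell)
\end{equation}
for all solutions with $|\xi(0)|\le R'$ and $\ell$-small inputs. Choose such
$d_\ell$ decreasing strictly to zero.

Let $\Omega_\ell$ consist of the points $\xi(t)$ with $t\ge S_\ell$,
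$|\xi(0)|\le R$ and $\ell$-small inputs. These sets are nested, and their
points have norm at most
$\beta(R,S_\ell)+\gamma(4\eta_\ell)+\gamma(d_\ell)$. This bound is at most
$R'$ and tends to zero. Invariance follows by concatenating inputs. The speed
bound follows from~\eqref{eq:speedS}, because $|\xi(t-S_\ell)|\le R'$.
Finally, choose $T'(r)$ with $\beta(r,T'(r))\le1$. Under $0$-small inputs,
$|\xi(0)|\le r$ implies $|\xi(T'(r))|\le R$. So we may take
$T_\ell=T'(R')+S_{\ell+1}$ and $T_*(r)=T'(r)+S_0$.
\end{proof}

\section{An ISS asynchronous implementation}\label{sec:main}

\subsection{Triggering and one-bit coding}

Fix an integer $K\ge8n$ and put
\[
\theta=\frac{4n}{K}\le\frac12,\qquad b=1+\lceil\log_2(6K+5)\rceil,\qquad
P_\ell=T_\ell+b\tau_0 .
\]
For $K=8n$ one has $b\le7+\lceil\log_2n\rceil$.

We describe sensor $i$, omitting the index $i$ from its internal variables.
The sensor and the controller both store $\hat\xi_i$ and two integers $j,p$.
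The sensor also stores an integer $\lambda$. Here $\lambda$ indexes the
resolution that the sensor needs, $j$ the resolution that the controller
currently assumes, and $p$ is a search pointer. Initially $j=p=\lambda=0$, and
$\hat\xi_i(0)$ is $\xi_i(0)$ rounded toward zero to a multiple of $\eta_0$. As
in~\cite{MC}, one initial measurement is thus delivered at start-up; here it
is a single integer.

The sensor divides time into \emph{frames} $[t_q,t_{q+1}[$, with $t_0=0$. At
time $t_q$ it computes $z_q=\xi_i(t_q)-\hat\xi_i$ and proceeds as follows.
\begin{enumerate}
\item While $\lambda>0$ and $|z_q|>3\eta_\lambda$, decrease $\lambda$ by one.
The resulting value $\lambda_q$ is the \emph{level} of the frame.
\item If $j-\lambda\le K$, the frame is a \emph{hit}. Do the following, in
order.
\begin{itemize}
\item Set $j:=\lambda$.
\item If $|z_q|>\eta_\lambda$, add $2\eta_\lambda\operatorname{sign}z_q$ to
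$\hat\xi_i$.
\item If at least $P_\lambda$ time units have passed since the last zoom-in
(or since time $0$, if there was none), \emph{zoom in}: increase both $j$ and
$\lambda$ by one.
\end{itemize}
\item Otherwise the frame is a \emph{miss}, and $\hat\xi_i$ is unchanged.
\begin{itemize}
\item If $p<\lambda$, \emph{advance}: $(j,p):=(j-K,\,p+K)$.
\item If instead $p\ge\lambda$, \emph{jump}: $(j,p):=(\min\{p,j-K\},\,0)$.
\end{itemize}
\end{enumerate}
These rules preserve $j\ge\lambda\ge0$. During misses, $j$ approaches
$\lambda$ from above while $p$ approaches it from below. A search is therefore
short if either $j-\lambda$ or $\lambda$ is small.

To repeat these operations, the controller must know which one occurred. A hit
is specified by the decrement of $j$, the sign or absence of a correction, and
the presence or absence of a zoom-in. This gives $6(K+1)$ cases, and misses
give two more. A hit that changes nothing is not reported. The two hits that
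change only $\hat\xi_i$ are coded as $00$ and $01$. Each of the other $6K+5$
cases is coded as a \emph{long word}, a $1$ followed by $b-1$ bits. The code
is prefix-free, so the controller decodes the bit stream of each sensor
without a clock.

Frame $q$ consists of $b$ consecutive \emph{slots}. A slot ends as soon as it
has lasted $\tau_{\lambda_q}/b$, or $\xi_i$ has moved by $\eta_0/(2b)$ from
its value at the start of the slot. The bits of the word are sent one at a
time, at the starts of successive slots. Bits are assumed to arrive in order,
each by the end of its slot; the delays are otherwise arbitrary. The
controller acts on a word once it is complete.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{as:iss} and~\ref{as:lip} hold, and
implement~\eqref{eq:plant} as above.
\begin{itemize}
\item[(a)] Every solution exists for all $t\ge0$ and has finitely many
transmissions in bounded time. There are $\tilde\beta\in\KL$ and
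$\tilde\gamma\in\Kinf$ such that, for all $\xi(0)$ and $\delta$,
\begin{align}
|\xi(t)|&\le\tilde\beta(|\xi(0)|,t)+\tilde\gamma(\|\delta\|),\label{eq:ISS}\\
\limsup_{t\to\infty}|\xi(t)|&\le
\tilde\gamma\Big(\limsup_{t\to\infty}|\delta(t)|\Big).\label{eq:AG}
\end{align}
In particular, the undisturbed loop is UGAS.
\item[(b)] Let Assumption~\ref{as:speed} also hold, and use~\eqref{eq:const}.
For each $r>0$ there is $h(r)>0$ such that, if $|\xi(0)|,\|\delta\|\le r$, any
two transmissions of a sensor are at least $h(r)$ apart. If also
$\|\delta\|\le d_0$, then after time $T_*(r)$ they are at least $1/(8cb)$
apart, and each sensor sends in the long run at most $32c$ bits per unit time.
\end{itemize}
\end{thm}

The next three subsections contain the proof.

\subsection{Bounds for a single sensor}

Let $z_q^+$ and $\lambda_q^+$ be the values of $\xi_i(t_q)-\hat\xi_i$ and
$\lambda$ after the operations of frame $q$. For $t\in[t_q,t_{q+1}]$ let
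$D_i(t)=|\xi_i(t)-\xi_i(t_q)|$. By construction,
$t_{q+1}-t_q\le\tau_{\lambda_q}$, $D_i\le\eta_0/2$ and $|z_q^+|\le|z_q|$.
During the frame the controller holds either the old or the new estimate.
Hence
\begin{equation}\label{eq:err}
|\eps_i(t)|\le|z_q|+D_i(t),\qquad
|z_{q+1}|\le|z_q^+|+|\xi_i(t_{q+1})-\xi_i(t_q)|.
\end{equation}

\begin{lem}[Error bound]\label{lem:error}
Every frame satisfies $|z_q|\le3\eta_{\lambda_q}$, and every hit satisfies
$|z_q^+|\le\eta_{\lambda_q}$. Moreover $\|\eps\|\le4\eta_0$, solutions exist
for all time, and bounded intervals contain finitely many slots.
\end{lem}

\begin{proof}
The bound for hits follows from the first bound. By step~(1), the first bound
can fail only if $|z_q|>3\eta_0$. Take the first such $q$. Frame $0$ is a hit
with $|z_0|\le\eta_0$, every hit before $q$ leaves $|z^+|\le\eta_0$, and each
frame adds at most $\eta_0/2$. So frames $q-3$, $q-2$, $q-1$ exist and are
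misses with $|z|>3\eta_0/2=3\eta_1$. Their level is therefore $0$, and they
are jumps. The first sets $p=0$ and the second sets $j=0$. The third is then a
hit, a contradiction.

Now~\eqref{eq:err} gives $|\eps|\le4\eta_0$ as long as the solution is
defined. If $|\xi(0)|,\|\delta\|\le r$, Assumption~\ref{as:iss} bounds $\xi$,
and so $|\dot\xi|\le v(r)$ for some $v(r)>0$. Each slot of frame $q$ then lasts
at least
\begin{equation}\label{eq:slot}
\frac1b\min\Big\{\tau_{\lambda_q},\frac{\eta_0}{2v(r)}\Big\}.
\end{equation}
There are at most $t/P_0$ zoom-ins up to time $t$, so
$\lambda_q\le t_q/P_0$. Thus slots cannot accumulate, and the solution
exists for all time.
\end{proof}

Call a miss an \emph{$M$-miss} if its level is at most $M$. The point of the
next bound is that it does not depend on how large $j$ has become.

\begin{lem}[Number of misses]\label{lem:count}
If a string of consecutive frames of one sensor contains $Z$ zoom-ins, it
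contains at most $4+(2M+Z)/K$ $M$-misses.
\end{lem}

\begin{proof}
Split the $M$-misses of the string into maximal runs of consecutive frames. A
miss does not raise $\lambda$, and it lowers $j$ by at least $K$. So each run,
prolonged beyond the string if necessary, is followed by a hit of some level
$\lambda'\le M$. Let the run have $N$ misses and begin with $j=j_0$. We claim
\begin{equation}\label{eq:run}
NK\le\min\{j_0,\,2M+4K\}-\lambda'.
\end{equation}
The bound $NK\le j_0-\lambda'$ is immediate. An advance requires $p<M$. Hence
there are at most $\lceil M/K\rceil$ advances in a row, and $p<M+K$ after each
miss of the run. Put $N_0=\lceil M/K\rceil+2$, so that $N_0K\le M+3K$. If
$N<N_0$, then $NK\le2M+4K-\lambda'$ because $\lambda'\le M$. If $N\ge N_0$,
one of the misses numbered $2,\dots,N_0$ is a jump, and it leaves $j<M+K$.
Then $\lambda'\le M+K-(N-N_0)K$, which proves~\eqref{eq:run}.

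By~\eqref{eq:run}, the quantity $\min\{j,2M+4K\}$ drops by at least $NK$
between the start of the run and the assignment $j:=\lambda'$. It lies in
$[0,2M+4K]$ and increases only at zoom-ins, by at most one each time.
Prolonging the last run up to that assignment adds no zoom-in. So the sum of
$NK$ over all runs is at most $2M+4K+Z$.
\end{proof}

\subsection{Bounds for the closed loop}

We say that the loop is \emph{$\ell$-confined} at time $t$ if
$\xi(t)\in\Omega_\ell$ and, for every sensor $i$, the frame containing $t$
satisfies
\begin{equation}\label{eq:conf}
\lambda_q\ge\ell,\qquad
D_i(t)\le\frac{\eta_\ell}{2}\,\frac{t-t_q}{\tau_{\lambda_q}}.
\end{equation}
This implies $D_i(t)\le\eta_\ell/2$, and also $\ell'$-confinement for every
$\ell'\le\ell$.

Suppose the loop is $\ell$-confined at time $s$. The \emph{epoch} of index
$\ell$ starting at $s$ is the interval $[s,s'[$ defined as follows. If an
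$(\ell+1)$-miss of some sensor ends in $]s,s+2P_\ell]$, then $s'$ is the first
such end time, and the epoch is a \emph{failure}. Otherwise $s'=s+2P_\ell$,
and the epoch is a \emph{success}. Epochs are used only in the analysis.

\begin{lem}[One epoch]\label{lem:epoch}
Let $|\delta|\le d_\ell$ during an epoch $[s,s'[$ of index $\ell$.
\begin{itemize}
\item[(a)] The loop is $\ell$-confined on $[s,s'[$, and each sensor zooms in
at most twice there.
\item[(b)] After a failure, the loop is $\max\{\ell-1,0\}$-confined at $s'$.
\item[(c)] After a success, it is $\ell$-confined at $s'$. If
$|\delta|\le d_{\ell+1}$ during the epoch, it is $(\ell+1)$-confined at $s'$.
\end{itemize}
\end{lem}

\begin{proof}
Cut $[s,s']$ at the frame boundaries of all sensors, and argue by induction
over the pieces. Suppose the loop is $\ell$-confined at the start of a piece.
As long as all $D_i\le\eta_\ell$, Lemma~\ref{lem:error} and~\eqref{eq:err}
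give $|\eps|\le4\eta_\ell$. Lemma~\ref{lem:sets}(a) then keeps $\xi$ in
$\Omega_\ell$, with
$|\dot\xi|\le\eta_\ell/(2\tau_\ell)\le\eta_\ell/(2\tau_{\lambda_q})$. This
preserves~\eqref{eq:conf}, so $D_i\le\eta_\ell/2$. By continuity no $D_i$
reaches $\eta_\ell$, and these conclusions hold up to the end of the piece.

Let frame $q$ of some sensor end there. In every case
$|z_{q+1}|\le\frac72\eta_\ell$, so $\lambda_{q+1}\ge\ell-1$. Suppose that the
frame is not an $(\ell+1)$-miss. Then it is either a hit, with
$|z_q^+|\le\eta_\ell$, or a miss with
$|z_q^+|\le3\eta_{\ell+2}<\eta_\ell$. In both cases
$|z_{q+1}|\le\frac32\eta_\ell=3\eta_{\ell+1}$, whence
\begin{equation}\label{eq:mono}
\lambda_{q+1}\ge\min\{\lambda_q^+,\ell+1\}\ge\ell .
\end{equation}
This completes the induction. It proves the confinement in~(a), part~(b), and
the first claim of~(c). Zoom-ins of a sensor in $[s,s'[$ occur at levels at
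least $\ell$, so they are at least $P_\ell$ apart. There are thus at most two.

For the last claim, fix a sensor and let $q$ be its first frame with
$t_q\ge s+P_\ell$. Then $t_{q+1}\le s+P_\ell+2\tau_0\le s'$. If
$\lambda_q=\ell$, then by~\eqref{eq:mono} the sensor has not zoomed in during
$]s,t_q[$. Frame $q$ is then a hit, since the epoch is a success, and it zooms
in. So $\lambda_q^+\ge\ell+1$ in every case. By~\eqref{eq:mono}, all later
frames starting no later than $s'$ have level at least $\ell+1$.

On $[s+P_\ell+2\tau_0,s']$ we therefore have
\[
|\eps|\le3\eta_{\ell+1}+\eta_\ell/2=4\eta_{\ell+1}.
\]
Since $P_\ell\ge T_\ell+3\tau_0$, Lemma~\ref{lem:sets} gives
$\xi\in\Omega_{\ell+1}$ and $|\dot\xi|\le\eta_{\ell+1}/(2\tau_{\ell+1})$ on
$[s'-\tau_0,s']$. Every frame containing $s'$ starts in this interval.
So~\eqref{eq:conf} holds at $s'$ with $\ell+1$ in place of $\ell$.
\end{proof}

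Each failure uses up a miss. Misses must be paid for by zoom-ins, and there
are few zoom-ins per epoch. Successes must therefore prevail.

\begin{prop}\label{prop:attract}
For $M\in\N$ and $r>0$ put
\begin{align*}
\mu(M)&=\max\{0,\lceil(1-\theta)M\rceil-8n\},\\
T(M,r)&=T_*(r)+\tau_0+2(2M+1)P_M .
\end{align*}
If $|\xi(t_*)|\le r$ for some $t_*\ge0$, and $|\delta|\le d_M$ on
$[t_*,\infty[$, then $\xi(t)\in\Omega_{\mu(M)}$ for all $t\ge t_*+T(M,r)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:sets} and~\ref{lem:error}, $\xi\in\Omega_0$ and
$|\dot\xi|\le\eta_0/(2\tau_0)$ from time $t_*+T_*(r)$ on. The loop is thus
$0$-confined $\tau_0$ time units later. Starting then, form consecutive epochs
with indices $\ell_0=0$ and
\[
\ell_{m+1}=\begin{cases}
\max\{\ell_m-1,0\}&\text{after a failure,}\\
\min\{\ell_m+1,M\}&\text{after a success.}
\end{cases}
\]
Lemma~\ref{lem:epoch} justifies this. The epochs cover all later times,
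because successes last at least $2P_0$ and frames do not accumulate.

Consider $E\ge1$ consecutive epochs, covering $[s,s'[$, of which $F$ are
failures. These failures are caused by $F$ distinct $(M+1)$-misses ending in
$]s,s']$. For each sensor involved, take the string of frames from its first
to its last such miss. The first frame has no zoom-in, and the others start in
$]s,s'[$. So the string contains at most $2E$ zoom-ins. By
Lemma~\ref{lem:count},
\[
F\le n\Big(4+\frac{2(M+1)+2E}{K}\Big)=4n+\frac\theta2(M+1+E).
\]
As $\theta\le1/2$, it follows that
\begin{equation}\label{eq:drift}
E-2F\ge\frac{E-1}{2}-\theta M-8n .
\end{equation}
If none of these epochs is a success of index $M$, the net change of the index
over them is at least $E-2F$.

A time $t\ge t_*+T(M,r)$ lies in an epoch numbered $m\ge2M+1$. If
$\ell_0,\dots,\ell_m$ are all less than $M$, apply~\eqref{eq:drift} to epochs
$0,\dots,m-1$. This gives $\ell_m\ge(1-\theta)M-8n$. Otherwise let $m'\le m$
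be maximal with $\ell_{m'}=M$. Either $m'=m$, or~\eqref{eq:drift} applies to
epochs $m',\dots,m-1$. The same lower bound follows. Hence
$\xi(t)\in\Omega_{\ell_m}\subset\Omega_{\mu(M)}$.
\end{proof}

\subsection{Stability and inter-transmission bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Existence and the absence of Zeno behavior are in Lemma~\ref{lem:error}.
Put $\rho_M=\sup\{|x|:x\in\Omega_{\mu(M)}\}$, a nonincreasing sequence with
limit zero. Let $\omega(r)$ be the supremum of $\|\xi\|$ over all closed-loop
solutions with $|\xi(0)|,\|\delta\|\le r$. It is finite, because
\begin{equation}\label{eq:coarse}
|\xi(t)|\le\beta(|\xi(0)|,t)+\gamma(4\eta_0)+\gamma(\|\delta\|).
\end{equation}

We first show that $\omega(r)\to0$ as $r\to0$. Put
$w(t)=|\xi(0)|+\int_0^t|\dot\xi|$. From $|z_0|\le|\xi_i(0)|$,
$|z_q^+|\le|z_q|$ and~\eqref{eq:err} we get $|\eps|\le w$. Also
$|\xi|\le w$. For $r\le1$ all signals stay in a fixed compact set, so
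$\dot w\le L(w+r)$ with $L$ independent of $r$. Hence
$|\xi(t)|\le2re^{Lt}$. For $r\le\min\{1,d_M\}$,
Proposition~\ref{prop:attract} now gives
\[
\omega(r)\le\max\{2re^{LT(M,1)},\rho_M\}.
\]
Letting $r\to0$ and then $M\to\infty$ proves the claim.

By (F1) there is $\tilde\gamma\in\Kinf$ such that $\tilde\gamma\ge\omega$,
$\tilde\gamma(d_{M+1})\ge\rho_M$ for all $M$, and
$\tilde\gamma(s)\ge\gamma(4\eta_0)+\gamma(s)$ for $s\ge d_0$. Let $B(r,t)$ be
the supremum of $\max\{0,|\xi(t')|-\tilde\gamma(\|\delta\|)\}$ over $t'\ge t$
and all closed-loop solutions with $|\xi(0)|\le r$. Solutions with
$\|\delta\|\ge r$ contribute zero, so $B(r,t)\le\omega(r)$.

Let $t\ge T(M,r)$. Solutions with $\|\delta\|\le d_M$ contribute at most
$\rho_M$. Those with $d_{M'+1}<\|\delta\|\le d_{M'}$ for some $M'<M$
contribute zero, by Proposition~\ref{prop:attract} for $M'$. Those with
$\|\delta\|>d_0$ contribute at most $\beta(r,t)$, by~\eqref{eq:coarse}. Thus
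$B(r,t)\to0$ as $t\to\infty$, and (F2) gives~\eqref{eq:ISS}.

For~\eqref{eq:AG}, take any $s>\limsup|\delta|$ and a time $t_*$ after which
$|\delta|\le s$. If $d_{M+1}<s\le d_M$, apply Proposition~\ref{prop:attract}
from $t_*$. If $s>d_0$, apply~\eqref{eq:coarse} from $t_*$. In either case
$\limsup|\xi|\le\tilde\gamma(s)$, and we let $s$ decrease to
$\limsup|\delta|$.

(b) Write $\tau=1/(8c)$. Bits are sent only at the starts of slots,
so~\eqref{eq:slot} gives $h(r)=b^{-1}\min\{\tau,\eta_0/(2v(r))\}$. If
$\|\delta\|\le d_0$, then $|\dot\xi|\le\eta_0/(2\tau)$ after time $T_*(r)$.
Every slot starting after that time lasts exactly $\tau/b$.

A long word either zooms in or lowers $j$. Since $j$ starts at zero, it is
lowered no more often than it is raised. So a sensor starts at most $2t/P_0$
long words up to time $t$. All other words have two bits. As $P_0\ge b\tau$,
the number of bits it sends up to time $t$ is at most
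\[
\frac{2t}{\tau}+\frac{2bt}{P_0}+O(1)\le32ct+O(1).\qedhere
\]
\end{proof}

\subsection{Practical issues}

\subsubsection{Delays}
The estimates are uniform over all delays that deliver each bit within its
slot. In the setting of Theorem~\ref{thm:main}(b), any order-preserving delays
of at most $h(r)$ have this property, by induction over the slots.

\subsubsection{Performance}
The implementation preserves exponential convergence, with a disturbance gain
whose exponent is arbitrarily close to one.

\begin{cor}
Let Assumptions~\ref{as:iss} and~\ref{as:lip} hold, and let $\dot x=g(x,0,0)$
be locally exponentially stable. Then $\eta_0$ and constant sequences
$\tau_\ell,P_\ell$ can be chosen so that, for some $C',a'>0$,
\[
|\xi(t)|\le C'\big(e^{-a'(t-T_*(r))}+\|\delta\|^{1-4n/K}\big)
\]
whenever $|\xi(0)|\le r$, $\|\delta\|\le\eta_0$ and $t\ge T_*(r)$.
\end{cor}

\begin{proof}
Apply Gronwall's inequality on consecutive windows of a fixed length, over
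which small unperturbed solutions halve their norm. This yields $C\ge1$ and
$a>0$ with $|\xi(t)|\le C(e^{-at}|\xi(0)|+\|\eps\|+\|\delta\|)$ for all
sufficiently small data.

Take $\eta_0$ small and $d_\ell=\eta_\ell$. Let $\Omega_\ell$ be the set
reachable from $\{|x|\le6C\eta_\ell\}$ under $\ell$-small inputs. Its radius
is at most $C(6C+5)\eta_\ell$. So Lemma~\ref{lem:sets}(a) holds with a
constant $\tau_\ell$. Part~(b) holds with any constant $T_\ell=T$ such that
$C(6C+5)e^{-aT}\le1/2$. Part~(c) holds because, for small $\eta_0$,
Assumption~\ref{as:iss} brings solutions to the region where the local
estimate is valid.

The proof of Proposition~\ref{prop:attract} applies to these sets, and
$T(M,r)$ is now affine in $M$. Take the largest $M$ with
$\|\delta\|\le\eta_M$ and $T(M,r)\le t$. Then
$|\xi(t)|=O(2^{-(1-\theta)M})$, and either $\eta_{M+1}<\|\delta\|$ or
$T(M+1,r)>t$. This gives the bound. If there is no such $M$, then
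$t-T_*(r)<\tau_0+2P_0$, and $\xi(t)\in\Omega_0$ suffices.
\end{proof}

\section{Limits of sample-and-hold implementations}\label{sec:limits}

The next theorem concerns arbitrary piecewise constant inputs, however they
are computed. We say that an input has \emph{bounded switching rate} if the
number of its switches in a unit interval is bounded uniformly over all such
intervals. This holds in~\eqref{eq:plant} whenever each sensor has a positive
minimum inter-transmission time.

\begin{thm}\label{thm:converse}
The following hold for undisturbed planar systems.
\begin{itemize}
\item[(a)] Let $\phi\in\Kinf$ satisfy $\limsup_{s\to0}\phi(s)/s=\infty$. There
are $f,k$ satisfying Assumptions~\ref{as:iss} and~\ref{as:lip}, with
$\gamma\le\phi$ and with $\nu\le\phi$ near zero, such that no input of bounded
switching rate makes any solution with $\xi(0)\ne0$ converge to the origin.
\item[(b)] Let $c>0$. There are $f,k$ satisfying
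Assumptions~\ref{as:iss}--\ref{as:speed} with this $c$ such that every
piecewise constant input that makes a solution with $\xi(0)\neq0$ converge to
the origin switches at least $ct/12-O(1)$ times in $[0,t]$.
\end{itemize}
\end{thm}

\begin{proof}
Let $J$ be the rotation by $\pi/2$. For $\alpha\in\Kinf$ consider
\begin{equation}\label{eq:rot}
f(x,u)=Jx+\big(|u-x|_2-\alpha(|x|_2)\big)x,\qquad k(x)=x .
\end{equation}
Nonzero solutions stay nonzero and rotate with angular speed one, whatever the
input. With $r=|\xi|_2$ and $\eps=\upsilon-\xi$,
\begin{equation}\label{eq:radial}
\dot r=r\big(|\eps|_2-\alpha(r)\big),\qquad
\frac{d}{dt}\frac1r=\frac{\alpha(r)}{r}-\frac{|\eps|_2}{r}.
\end{equation}
If $\alpha(r)\ge3|\eps|$, then $\dot r\le-r\alpha(r)/2$. So
Assumption~\ref{as:iss} holds with gain $\alpha^{-1}(3s)$.

Let $\upsilon$ be constant on an interval $I$ of length $l$. There $|\eps|_2$
is at least the distance from $\xi$ to a line through $0$ and $\upsilon$. This
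distance equals $r|\sin(t-\varphi)|$ for some constant $\varphi$. Therefore
\begin{equation}\label{eq:sin}
\int_I\frac{|\eps|_2}{r}\,dt\ge\int_I\sin^2(t-\varphi)\,dt
\ge\frac{l-|\sin l|}{2}.
\end{equation}

(a) Put $\gamma=\phi/2$ and $\alpha(r)=3\int_1^2\gamma^{-1}(rv)\,dv$. Then
$\alpha\in\Kinf$ and
\[
3\gamma^{-1}(r)\le\alpha(r)\le3\gamma^{-1}(2r),\qquad
r\alpha'(r)=6\gamma^{-1}(2r)-3\gamma^{-1}(r)-\alpha(r).
\]
The identity shows that $f$ is Lipschitz on compact sets. The lower bound
shows that $\gamma$ is an ISS gain. Hence
$\nu(s)\le(1+o(1))\gamma(s)\le\phi(s)$ for small $s$. The upper bound gives
$\liminf_{r\to0}\alpha(r)/r=0$.

Let the input have bounded switching rate. By~\eqref{eq:sin}, there is
$\kappa\in\,]0,1[$ such that the integral of $|\eps|_2/r$ over every unit
interval is at least $\kappa$. Choose $0<\rho<\min\{1,r(0)\}$ with
$2\alpha(\rho)/\rho\le\kappa$. If $r\to0$, there is an interval, of some
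length $T$, on which $r$ passes from $\rho$ to $\rho/2$ and stays between
these values. There $\alpha(r)/r\le\kappa$. Integrating~\eqref{eq:radial}
gives $1/\rho\le\kappa T-\kappa\lfloor T\rfloor<1$, a contradiction.

(b) First let $c=6$ and $\alpha(r)=r/4$. For $\|\eps\|\le s$, the radius is
asymptotically at most $4\sqrt2\,s$, uniformly over bounded sets of initial
states. So $\nu(s)\le(4\sqrt2+o(1))s<6s$ for small $s$. Let $[0,t]$ split into
$N(t)$ intervals of constant input. By~\eqref{eq:radial} and~\eqref{eq:sin},
\[
0<\frac1{r(t)}\le\frac1{r(0)}+\frac t4-\frac{t-N(t)}2 .
\]
Thus $N(t)\ge t/2-2/r(0)$. For general $c$, multiply $f$ by $c/6$.
\end{proof}

Consequently, a bound $\nu\le\phi$ near zero guarantees a stabilizing
implementation with positive minimum inter-transmission times, for every system
satisfying Assumptions~\ref{as:iss} and~\ref{as:lip}, if and only if
$\phi(s)=O(s)$ as $s\to0$. By~\eqref{eq:nugamma}, the same is true for a bound
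on the ISS gain. In part~(b) the two sensors together must send at least
$c/12$ messages per unit time. So the rate of $32c$ bits per sensor in
Theorem~\ref{thm:main} is optimal up to an absolute constant.

Nor can Assumption~\ref{as:iss} be replaced by stability of the ideal loop.

\begin{prop}
There are polynomial $f,k$ with $f(x,k(x))=-x$ such that every implementation
in which each $\hat\xi_i$ is piecewise constant and determined by the history
of $\xi_i$ has solutions with finite escape time.
\end{prop}

\begin{proof}
We use the familiar mechanism by which small sensor errors cause finite
escape; compare~\cite{Freeman}. Let
$f(x,u)=(-x_1,\,-x_2+(u-x_1)^2x_2^3)$ and $k(x)=x_1$. Take $\xi_1(0)=1$. The
error $\eps_1=\hat\xi_1-e^{-t}$ does not depend on $\xi_2(0)$, and
$I=\int_0^1e^{-2t}\eps_1^2\,dt>0$. The function $y=\xi_2^{-2}$ satisfies
$\frac{d}{dt}(e^{-2t}y)=-2e^{-2t}\eps_1^2$. If $0<y(0)<2I$, it reaches zero
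before time one.
\end{proof}

\section{Examples}

\subsection{Example 1}\label{ssec:ex1}

The plant $\dot\xi=\xi-\xi^3+\upsilon+\delta$ is unstable in open loop. With
$k(x)=-x$ we get $g(x,e,d)=-x^3-e+d$, which satisfies
Assumptions~\ref{as:iss} and~\ref{as:lip}. The constant error $-s$ creates an
equilibrium at $s^{1/3}$. So no ISS gain is linearly bounded near zero. The
growth condition of~\cite{MC} and the Lipschitz gain condition of~\cite{TC}
therefore fail for every Lyapunov function.

On the other hand, for $\|\eps\|\le s$ and $\delta=0$ the state approaches
$[-s^{1/3},s^{1/3}]$, so $\nu(s)=2s$. Theorem~\ref{thm:main} applies with
$c=5/2$, $K=8$ and $b=7$. The implemented loop is ISS. For $\|\delta\|\le d_0$
its transmissions are eventually at least $1/140$ apart.

\subsection{Example 2}

The obstruction of Theorem~\ref{thm:converse}(a) already occurs for polynomial
systems. Take $f(x,u)=Jx+(|u-x|_2^2-|x|_2^4)x$ and $k(x)=x$. Then
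$\dot r=r(|\eps|_2^2-r^4)$, so the loop is ISS with a gain of order $\sqrt s$.
Theorem~\ref{thm:main}(a) gives a UGAS implementation without Zeno behavior.
However,
\[
\frac{d}{dt}\,r^{-2}=2r^2-2\,\frac{|\eps|_2^2}{r^2}.
\]
For an input of bounded switching rate, the argument for~\eqref{eq:sin} bounds
the integral of $|\eps|_2^2/r^2$ over unit intervals from below by a positive
constant. If a nonzero solution had $r\to0$, then $r^{-2}$ would tend to
$-\infty$, which is absurd. So no stabilizing sample-and-hold implementation
of this loop has a positive minimum inter-transmission time.

\section{Discussion}

Sensors that never listen can implement a nonlinear controller with one-bit
messages, globally and robustly to unknown disturbances. The exact growth
bound that guarantees a positive minimum inter-transmission time is the linear
one. The cost relative to~\cite{MC} is that a routine update takes two one-bit
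messages instead of one, and a change of resolution takes one or more words of
$O(\log n)$ bits.

Theorem~\ref{thm:converse} is sharp for classes of systems defined by a gain
bound. It does not say that Assumption~\ref{as:speed} is necessary for each
individual plant. Our eventual inter-transmission time $1/(8cb)$ is within a
factor $O(\log n)$ of the worst-case optimum. The factor disappears if each
word is sent as one packet at the start of its frame, and we do not know
whether it is needed for single bits. Finally, as in~\cite{MC}, we have assumed
that no message is lost. Recovering from losses without acknowledgments is a
natural next problem.

\end{document}
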